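\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\optdis}{\textsc{Optimal Discretization}\xspace}

\begin{document}

\title{A Short Proof that Optimal Discretization\\ is Fixed-parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \optdis we are given $n$ red and blue points in the plane and look for at most $k$ horizontal and vertical lines that leave no red point in the same cell as a blue point. Kratsch, Masa\v{r}\'{i}k, Muzi, Pilipczuk, and Sorge [SODA 2021] solved this problem in time $2^{\Oh(k^2\log k)}n^{\Oh(1)}$ by a long structural analysis.

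We give a short, self-contained proof of their theorem, with the better running time $2^{\Oh(k^2)}n^{\Oh(1)}$. A single rule deletes irrelevant points. In a yes-instance, the remaining points meet only $\Oh(k(t+k))$ cells of any $t\times t$ grid. This sparsity allows dynamic programming in the style of Guillemot and Marx [SODA 2014].
\end{abstract}

\section{Introduction}

Many tasks in geometry and data analysis ask to cut a labeled point set into pieces that each carry a single label. When there are two labels, the points lie in the plane, and the cuts are axis-parallel lines, the task is known as \optdis. It is NP-complete~\cite{Megiddo,CN} and APX-hard~\cite{CDKW}. Kratsch, Masa\v{r}\'{i}k, Muzi, Pilipczuk, and Sorge~\cite{KMMPS} proved that it is fixed-parameter tractable in the number of lines, which answered a question from~\cite{BGL,Froese}. This paper gives a much shorter proof.

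An instance consists of disjoint finite sets $W_1,W_2\subseteq\mathbb{Q}^2$ and an integer $k$. We write $W=W_1\cup W_2$ and $n=|W|$, and say that the points of $W_i$ have \emph{color} $i$. Points may share coordinates. A line \emph{separates} two points if they lie strictly on opposite sides of it. A \emph{separation} of $S\subseteq W$ is a set of axis-parallel lines such that any two points of $S$ with different colors are separated by one of them. The question is whether $W$ has a separation with at most $k$ lines.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, in time $2^{\Oh(k^2)}n^{\Oh(1)}$, finds a separation of $W$ with at most $k$ lines or correctly concludes that there is none.
\end{theorem}

This implies the main theorem of~\cite{KMMPS}, where the bound is $2^{\Oh(k^2\log k)}n^{\Oh(1)}$. A smallest separation is found by trying $k=0,1,2,\ldots$ in turn. The case $k=0$ is trivial, so we assume $k\geq 1$ throughout.

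\paragraph{Motivation and related work.}
Three lines of research are relevant here.

The first concerns \optdis itself, which models the rounding of two numerical features without confusing two classes~\cite{CN,Froese}. The problem has a polynomial-time $2$-approximation~\cite{CDKW}, an algorithm running in time $9^{\min(|W_1|,|W_2|)}n^{\Oh(1)}$~\cite{BGL}, and a recent one running in time $\Oh(1.9602^n)$~\cite{KT}. The algorithm of Kratsch et al.\ starts from an approximate solution and performs five branching steps, one of them by color coding. It then analyzes how blocks of points merge as a line slides. The outcome is a constraint satisfaction problem (CSP) built from so-called segment reversions, which needs a branching algorithm of its own. A twin-width argument of Hatzel et al.~\cite{Hatzel} can replace that last algorithm, at a large cost in running time. It does not replace the reduction, which is the longest part of the proof; see~\cite[Section~2]{KMMPS}. We know of no other proof.

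The second concerns \textsc{Rectangle Stabbing}, a W[1]-hard generalization~\cite{DFRS,GKRW}. In their parameterized approximation for it, Chu et al.~\cite{Chu} look at the rectangles that cross the boundary of a vertical strip. If these cannot be stabbed by few horizontal lines, they discard the one that reaches farthest into the strip. The last step in our proof of Lemma~\ref{lem:cells} makes an extremal choice of the same kind.

The third begins with the algorithm of Guillemot and Marx~\cite{GM} for permutation pattern matching. They build a sequence of merges of bounded degree and run a dynamic program over small connected sets of parts. The method grew into the theory of twin-width~\cite{tww1,tww3}. Sections~\ref{sec:segments} and~\ref{sec:csp} adapt it to our setting, with full proofs. In~\cite{GM,tww1}, the sparsity that makes merging possible comes from the Marcus--Tardos theorem~\cite{MT}. We obtain it by a direct count, with a constant polynomial in $k$, so we use neither that theorem nor any result on twin-width.

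\paragraph{Our approach.}
Kratsch et al.\ have a variable for each line and must understand how the lines constrain one another. We have a variable for each coordinate, and its value is the index of the row or column of the solution that contains this coordinate. Once the colors of the cells are guessed, each point is a binary constraint. We need to know nothing about these constraints beyond the sparsity of the graph they form. The new ingredient is a deletion rule that provides this sparsity (Lemmas~\ref{lem:delete} and~\ref{lem:cells}).

\paragraph{Organization of the paper.}
Section~\ref{sec:overview} is an informal overview. Section~\ref{sec:segments} constructs merge sequences, and Section~\ref{sec:csp} uses them to solve the auxiliary CSP. Section~\ref{sec:reduction} contains all the geometry and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusions} gives an extension and recalls two open problems.

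\section{Overview}\label{sec:overview}

\paragraph{Cell content and CSP formulation.}
List the $x$-coordinates in increasing order, followed by the $y$-coordinates. A set of at most $k$ lines is described by a nondecreasing function $f$ from this list to $\{0,\ldots,k\}$, which steps up at every line. We guess a table $M$ with the color of each cell. A point $(a,b)$ of color $i$ then requires $M(f(a),f(b))=i$.

\paragraph{Solving sparse instances.}
Start with the whole list as one segment, and split segments one at a time. At any moment, $f$ is constant on all but at most $k$ segments. If the constant values are known, the connected groups of the remaining segments can be treated independently. In a sparse instance, the splits can be chosen so that every segment with more than one element shares constraints with few others. There are then few connected groups, and we can tabulate them all.

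\paragraph{Making the instance sparse.}
A point $p$ matters only if some solution for the other points leaves $p$ in one cell with a point $q$ of the other color. No line of that solution passes between $p$ and $q$. Hence, apart from $p$, the colors alternate at most $k$ times along the vertical strip spanned by $p$ and $q$, and likewise along the horizontal strip. If many cells of a grid contain points that matter, then we find such a strip with too many alternations.

\section{Segments and merge sequences}\label{sec:segments}

Let $G$ be a graph on the vertex set $[m]=\{1,\ldots,m\}$. A \emph{segment} is a nonempty set of consecutive elements of $[m]$. It is \emph{long} if it has at least two elements. For a partition $\cP$ of $[m]$ into segments, let $G/\cP$ be the simple graph on $\cP$ in which two distinct segments are adjacent if an edge of $G$ joins them.

\begin{definition}
The graph $G$ is \emph{$c$-sparse} if $G/\cP$ has at most $c|\cP|$ edges for every partition $\cP$ of $[m]$ into segments.

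A \emph{merge sequence} is a sequence of partitions $\cP_m,\ldots,\cP_1$ of $[m]$, where $\cP_m$ consists of singletons and $\cP_{t-1}$ arises from $\cP_t$ by uniting two consecutive segments. It has \emph{width at most $d$} if, for every $t$, every long segment of $\cP_t$ has degree at most $d$ in $G/\cP_t$.
\end{definition}

The next lemma uses the greedy merging argument of~\cite{GM,tww1}.

\begin{lemma}\label{lem:merge}
Given $G$ and a positive integer $c$, one can in polynomial time either find a merge sequence of width at most $8c$ or correctly report that $G$ is not $c$-sparse.
\end{lemma}
\begin{proof}
The partition $\cP_m$ has no long segments. Suppose that we have built $\cP_t$ for some $t\geq2$, with segments $I_1,\ldots,I_t$ in increasing order. Put $s=\lfloor t/2\rfloor$, and obtain $\cQ$ from $\cP_t$ by uniting $I_{2j-1}$ with $I_{2j}$ for all $j\in[s]$. Then $|\cQ|\leq s+1\leq 2s$. If $G/\cQ$ has more than $2cs$ edges, report that $G$ is not $c$-sparse. Otherwise one of the $s$ unions, say $J$, has degree at most $4c$ in $G/\cQ$.

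Obtain $\cP_{t-1}$ from $\cP_t$ by forming only the union $J$. Each segment of $\cQ$ consists of at most two segments of $\cP_{t-1}$, so $J$ has degree at most $8c$ in $G/\cP_{t-1}$. The degrees of the other segments have not increased.
\end{proof}

\section{Auxiliary CSP}\label{sec:csp}

\begin{definition}
An \emph{auxiliary CSP instance} $\cI$ has a set of variables $[m]$ with $m\geq 2$, the domain $D=\{0,\ldots,k\}$, and a set of \emph{constraints} $(u,v,R)$, where $u\neq v$ are variables and $R\subseteq D\times D$. This set must contain the \emph{monotonicity constraint} $(v,v+1,\leq)$ for every $v<m$. An assignment $f\colon[m]\to D$ is \emph{satisfying} if $(f(u),f(v))\in R$ for every constraint $(u,v,R)$.

The \emph{constraint graph} $G$ has vertex set $[m]$ and an edge $uv$ for every constraint $(u,v,R)$. We call $\cI$ \emph{$c$-sparse} if $G$ is $c$-sparse.
\end{definition}

\begin{theorem}\label{thm:csp}
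Given an auxiliary CSP instance $\cI$ and an integer $c\geq 2$, one can in time $(ck)^{\Oh(k)}|\cI|^{\Oh(1)}$ either find a satisfying assignment or correctly report that $\cI$ is unsatisfiable or not $c$-sparse.
\end{theorem}

We prove the theorem in the remainder of this section. By Lemma~\ref{lem:merge}, we may assume that we have a merge sequence $\cP_m,\ldots,\cP_1$ for $G$ of width at most $d=8c$. For $U\subseteq[m]$, let $N(U)$ be the set of vertices outside $U$ that have a neighbor in $U$.

\paragraph{States.}
A \emph{$t$-state} is a pair $(U,g)$ such that
\begin{itemize}
\item $U$ is a nonempty union of at most $k$ long segments of $\cP_t$, and $G[U]$ is connected;
\item $g\colon N(U)\to D$ is nondecreasing, and is constant on $I\cap N(U)$ for every $I\in\cP_t$.
\end{itemize}
The pair $([m],\emptyset)$ is a $1$-state, and there are no $m$-states.

\paragraph{Moves.}
A \emph{move} from a $t$-state $(U,g)$ selects some, possibly none, of the segments of $\cP_{t+1}$ contained in $U$, and assigns a constant value to each. Let $h$ be the resulting extension of $g$, and let $U'\subseteq U$ be the set left unassigned. We require that
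\begin{enumerate}[(M1),leftmargin=*]
\item $U'$ consists of at most $k$ segments of $\cP_{t+1}$, all of them long;
\item $h$ is nondecreasing and satisfies every constraint both of whose variables it assigns.
\end{enumerate}
The \emph{children} of the move are the pairs $(C,h|_{N(C)})$, where $C$ ranges over the vertex sets of the components of $G[U']$.

Every child is a $(t+1)$-state. Indeed, the monotonicity constraints make every segment connected in $G$, so $C$ is a union of some of the segments in (M1). The set $N(C)$ lies in $N(U)\cup(U\setminus U')$, which is the domain of $h$. Finally, $h$ takes at most one value on each segment of $\cP_{t+1}$, because $\cP_{t+1}$ refines $\cP_t$.

\paragraph{The algorithm.}
For $t=m-1,\ldots,1$, we \emph{accept} each $t$-state that has a move all of whose children are accepted. The next two claims are proved by downward induction on $t$. Moves from $(m-1)$-states have no children, so the same arguments cover the base case.

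\begin{claim}\label{cl:extend}
If $(U,g)$ is accepted, then $g$ extends to an assignment of $U\cup N(U)$ that satisfies all constraints with a variable in $U$.
\end{claim}
\begin{proof}
Take a move $h$ whose children are accepted. Extend $h$ to each component $C$ of $G[U']$ by the induction hypothesis. If a constraint has a variable in some $C$, then both its variables lie in $C\cup N(C)$, and so it is satisfied. Any other constraint with a variable in $U$ has both variables assigned by $h$, and is satisfied by (M2).
\end{proof}

\begin{claim}\label{cl:accept}
If $f$ is a satisfying assignment, then every $t$-state $(U,g)$ with $g=f|_{N(U)}$ is accepted.
\end{claim}
\begin{proof}
Select the segments of $\cP_{t+1}$ in $U$ on which $f$ is constant, and assign them their values under $f$. Since $f$ is nondecreasing with values in $\{0,\ldots,k\}$, it is nonconstant on at most $k$ segments of $\cP_{t+1}$, and these are long. This gives (M1). Condition (M2) holds because $h$ is a restriction of $f$. The children agree with $f$, so they are accepted by the induction hypothesis.
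\end{proof}

Thus $\cI$ is satisfiable if and only if $([m],\emptyset)$ is accepted. To obtain an assignment, we store with each accepted state the extension built in Claim~\ref{cl:extend}.

\paragraph{Running time.}
Fix $t$. The long segments induce a subgraph of $G/\cP_t$ of maximum degree at most $d$. In a $t$-state $(U,g)$, the segments of $U$ form a connected set of at most $k$ vertices of this subgraph. Traversing a spanning tree shows that they are the vertices of a walk with at most $2k$ steps. Hence there are at most $m(d+1)^{2k}$ choices for $U$.

The set $N(U)$ meets at most $dk$ segments of $\cP_t$. As $g$ is nondecreasing, it is determined by how many of these segments receive each value. This leaves at most $(dk+1)^{k+1}$ choices for $g$. Finally, $U$ contains at most $k+1$ segments of $\cP_{t+1}$, so there are at most $(k+2)^{k+1}$ candidates for a move. Enumerating and checking all these choices takes time $(ck)^{\Oh(k)}|\cI|^{\Oh(1)}$. This proves Theorem~\ref{thm:csp}.

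\section{From Optimal Discretization to the auxiliary CSP}\label{sec:reduction}

\subsection{Irrelevant points}

We denote the coordinates of a point $p$ by $x(p)$ and $y(p)$. For points $p$ and $q$, let $V(p,q)$ be the smallest closed vertical strip containing both, and let $H(p,q)$ be the smallest closed horizontal strip containing both. Either strip may be a single line.

\begin{definition}
A point $q\in W$ is a \emph{witness} for $p\in W$ if their colors differ and
\begin{enumerate}[(W1),leftmargin=*]
\item $(W\setminus\{p\})\cap V(p,q)$ has a separation consisting of at most $k$ horizontal lines;
\item $(W\setminus\{p\})\cap H(p,q)$ has a separation consisting of at most $k$ vertical lines;
\item $p$ is the only point of its color in the rectangle $V(p,q)\cap H(p,q)$.
\end{enumerate}
The set $W$ is \emph{reduced} if each of its points has a witness.
\end{definition}

These conditions can be tested in polynomial time. In particular, (W1) and (W2) ask whether $k$ numbers can hit a given family of open intervals, which is decided greedily.

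\begin{lemma}\label{lem:delete}
If $p\in W$ has no witness, then every separation of $W\setminus\{p\}$ with at most $k$ lines is a separation of $W$.
\end{lemma}
\begin{proof}
Suppose that such a separation $L$ fails to separate $p$ from a point $q$ of the other color. Then no vertical line of $L$ separates two points of $V(p,q)$. So the horizontal lines of $L$ show (W1), and (W2) follows symmetrically. No line of $L$ separates two points of $V(p,q)\cap H(p,q)$. Hence all points of $W\setminus\{p\}$ in this rectangle have the color of $q$, which gives (W3). Thus $q$ is a witness for $p$, a contradiction.
\end{proof}

We delete points without a witness one at a time, always testing against the current set. In polynomial time we reach a reduced set. By Lemma~\ref{lem:delete}, it has exactly the same separations with at most $k$ lines as the input.

\subsection{Counting nonempty cells}

\begin{lemma}\label{lem:cells}
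Suppose that $W$ is reduced and has a separation with at most $k$ lines. Cut the plane into $t$ rows and $t$ columns by axis-parallel lines that avoid $W$. Then at most $8(k+1)(2t+k)$ cells of this grid contain a point of $W$.
\end{lemma}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[x=1.25cm,y=1cm,font=\small]
\fill[black!8] (0.75,0) rectangle (6.3,4);
\foreach \h in {0,1,2,3,4} \draw[black!45] (-0.3,\h) -- (7,\h);
\draw[black!45] (0,0) -- (0,4) (1,0) -- (1,4);
\draw[dashed,thick] (4,-0.1) -- (4,4.1) node[above] {$\ell$};
\draw[dotted,thick] (2.6,0.25) -- (5.3,1.75) -- (2.2,2.25) -- (5.0,3.75);
\foreach \num/\px/\py in {1/0.6/0.55,2/0.85/1.55,3/0.75/2.55,4/0.55/3.55}
  {\fill[red] (\px,\py) circle (2pt); \node[left] at (\px,\py) {$p_{\num}$};}
\foreach \num/\px/\py in {1/2.6/0.25,2/1.9/1.25,3/2.2/2.25,4/2.9/3.25}
  {\fill[red] (\px,\py) circle (2pt); \node[left] at (\px,\py) {$r_{\num}$};}
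\foreach \num/\px/\py in {1/4.7/0.75,2/5.3/1.75,3/6.3/2.75,4/5.0/3.75}
  {\node[fill=blue,inner sep=2pt] at (\px,\py) {}; \node[right] at (\px,\py) {$q_{\num}$};}
\end{tikzpicture}
\caption{Non-leaders $p_i$ in one column, with their leaders $r_i$ and witnesses $q_i$. The rightmost witness is $q_3$, so the shaded strip $V(p_3,q_3)$ contains the alternating sequence $r_1,q_2,r_3,q_4$.}\label{fig:cells}
\end{figure}

\begin{proof}
Fix a separation $L$ with $|L|\leq k$. After a small shift, its lines avoid $W$. Add them to the grid. The number of nonempty cells does not decrease, and the total number of rows and columns is now at most $2t+k$.

In each nonempty cell choose a point $p$, a witness for $p$, and a line of $L$ that separates the two. This line is to the right of $p$, to its left, above it, or below it. Let $A$ be the set of chosen points whose line is to their right. The four cases are symmetric, so it suffices to prove that $|A|\leq 2(k+1)(2t+k)$.

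The vertical lines of $L$ cut each row into at most $k+1$ \emph{pieces}. No line of $L$ crosses a piece, so all points of $W$ in one piece have the same color. In each piece that meets $A$, call the rightmost point of $A$ the \emph{leader}. Every row has at most $k+1$ leaders. It remains to show that every column has at most $k+1$ non-leaders from $A$ of each color.

Let $p_1,\ldots,p_a\in A$ be non-leaders of one color in one column, listed from bottom to top. They lie in distinct rows. Let $q_i$ be the chosen witness for $p_i$, and let $r_i$ be the leader of the piece containing $p_i$; see Figure~\ref{fig:cells}. Then $r_i$ has the color of $p_i$ and lies in the same row, but in a later column. Let $\ell$ be the first vertical line of $L$ to the right of our column. Every $r_i$ is to the left of $\ell$, and every $q_i$ is to the right of $\ell$. Therefore
\begin{equation}\label{eq:order}
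x(p_h)<x(r_i)<x(q_j)\qquad\text{for all }h,i,j\in[a].
\end{equation}

In particular $r_i\in V(p_j,q_j)$ and $r_i\neq p_j$, so (W3) gives $r_i\notin H(p_j,q_j)$. That is, $r_i$ is strictly below both $p_j$ and $q_j$, or strictly above both. As $r_i$ is in the row of $p_i$, it is below $q_j$ when $i<j$ and above $q_j$ when $i>j$. Hence the $a$ points
\[
r_1,\ q_2,\ r_3,\ q_4,\ \ldots
\]
have strictly increasing $y$-coordinates. Consecutive ones differ in color, so a separation of these points by horizontal lines needs at least $a-1$ lines.

Choose $j$ with $x(q_j)$ largest. By~\eqref{eq:order}, all these points lie in $V(p_j,q_j)$ and are distinct from $p_j$. Now (W1) gives $a-1\leq k$.
\end{proof}

\subsection{Branching step and CSP formulation}

Let $W$ be reduced and nonempty. Translate it upwards until every $y$-coordinate exceeds every $x$-coordinate. Let $z_1<\cdots<z_m$ be all the numbers that occur as coordinates. Then $2\leq m\leq 2n$, and the $x$-coordinates come first.

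We branch over all $2^{(k+1)^2}$ tables $M\colon D\times D\to\{1,2\}$. For each table we define an auxiliary CSP instance $\cI_M$ on the variables $[m]$. Besides the monotonicity constraints, it has the constraint
\[
(u,v,M^{-1}(i))\qquad\text{for every }i\in\{1,2\}\text{ and every point }(z_u,z_v)\in W_i.
\]
Put $c=8(k+2)^2$, and write $z_v^+=(z_v+z_{v+1})/2$ for $v<m$.

\begin{lemma}\label{lem:forward}
If $W$ has a separation with at most $k$ lines, then some $\cI_M$ is satisfiable and $c$-sparse.
\end{lemma}
\begin{proof}
Let $f(v)$ be the number of lines of the separation, of either direction, whose coordinate is less than $z_v$. Then $f\colon[m]\to D$ is nondecreasing. If one of the lines separates $(z_u,z_v)$ from $(z_{u'},z_{v'})$, then $f(u)\neq f(u')$ or $f(v)\neq f(v')$. So points of different colors yield different pairs $(f(u),f(v))$. We can therefore choose $M$ to map the pair of each point to its color, and then $f$ satisfies $\cI_M$.

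Next, let $G$ be the constraint graph and let $\cP$ be a partition of $[m]$ into $t$ segments. For every $v<m$ that ends a segment, draw both a vertical and a horizontal line at coordinate $z_v^+$. These lines avoid $W$ and form a $t\times t$ grid, whose cells correspond to ordered pairs of segments. Each edge of $G/\cP$ joins two consecutive segments or the two segments of a nonempty cell. By Lemma~\ref{lem:cells}, the number of edges is at most
\[
t+8(k+1)(2t+k)\leq t+8(k+1)(k+2)t\leq ct.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:backward}
From a satisfying assignment $f$ of any $\cI_M$, one can compute in polynomial time a separation of $W$ with at most $k$ lines.
\end{lemma}
\begin{proof}
There are at most $k$ indices $w$ with $f(w)<f(w+1)$. For each of them draw a line at coordinate $z_w^+$, vertical if $z_w$ is an $x$-coordinate and horizontal otherwise. Let $(z_u,z_v)$ and $(z_{u'},z_{v'})$ be points of different colors. Their constraints force $f(u)\neq f(u')$ or $f(v)\neq f(v')$. In the first case $f$ steps up between $u$ and $u'$, so we have drawn a vertical line between $z_u$ and $z_{u'}$. In the second case we have likewise drawn a horizontal line between $z_v$ and $z_{v'}$.
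\end{proof}

\subsection{Wrap up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Delete points until $W$ is reduced. By Lemma~\ref{lem:delete}, it suffices to solve the remaining instance. If it is empty, return the empty set of lines. Otherwise, apply Theorem~\ref{thm:csp} to every $\cI_M$ with $c=8(k+2)^2$. If some call finds a satisfying assignment, take the separation from Lemma~\ref{lem:backward} and undo the translation. If no call does, then there is no separation with at most $k$ lines, by Lemma~\ref{lem:forward}. The total time is
\[
2^{(k+1)^2}\cdot(ck)^{\Oh(k)}\cdot n^{\Oh(1)}=2^{\Oh(k^2)}n^{\Oh(1)}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The number of colors enters the proof in only two places: as a factor of $2$ in Lemma~\ref{lem:cells}, and in the number of tables $M$. With $\chi$ colors, the bound in that lemma becomes $4\chi(k+1)(2t+k)$, and there are $\chi^{(k+1)^2}$ tables. A yes-instance uses at most $(k+1)^2$ colors. So the same algorithm, with $c=4\chi(k+2)^2$, handles any number of colors in time $2^{\Oh(k^2\log k)}n^{\Oh(1)}$.

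Kratsch et al.~\cite{KMMPS} raise the questions of whether the dependence on $k$ can be lowered to $2^{o(k^2)}$ and whether the problem has a polynomial kernel. We settle neither. In our algorithm the choice of $M$ is the only obstacle to the first, since each table is processed in time $2^{\Oh(k\log k)}n^{\Oh(1)}$.

\end{document}
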